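\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{James's compactness theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(K\) be a bounded symmetric subset of a real Banach space \(X\), and let \(d\) be the dimension, modulo \(X\), of the span of its \(w^*\)-closure in \(X^{**}\). For every integer \(n \leq d\) we find an \(n\)-dimensional subspace of \(X^*\) in which no non-zero functional attains its supremum on \(K\). If \(d\) is infinite, we find such a subspace of dimension continuum. Consequently, the non-norm-attaining functionals are lineable for every equivalent norm if and only if \(X\) is not quasi-reflexive. The proof makes Gasparis's growth argument for \(\ell_1^+\)-series work in all directions of a subspace at once. We also show that the non-norm-attaining functionals are weakly dense in the dual sphere of every non-reflexive space, which removes separability from a theorem of Jim\'enez Sevilla and Moreno. Finally, when \(X^*\) is separable, they are spaceable for every equivalent norm if and only if \(X^*\) contains \(\ell_1\).
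\end{abstract}
\maketitle

\section{Introduction}
By a theorem of R. C. James \cite{J1}, a bounded subset of a Banach space \(X\) which is not relatively weakly compact admits a functional that fails to attain its supremum on it. In particular, if \(X\) is not reflexive, then the set \(\NA(X)\) of norm-attaining functionals is not all of \(X^*\). The theorem provides a single functional. This paper is concerned with two problems on how many there must be.

The first problem is linear. Call a subspace \(Z\) of \(X^*\) {\em non-attaining} if \(Z \cap \NA(X) = \{0\}\). The set \(X^* \setminus \NA(X)\) is {\em lineable} if there is an infinite-dimensional non-attaining subspace, and {\em spaceable} if there is a closed one. The question of its lineability is attributed to R. M. Aron and V. I. Gurariy. Positive answers for \(C(K)\) and \(L_1(\mu)\), with their usual norms, were given in \cite{AAAG}. Non-attaining subspaces can also be produced by choosing the norm suitably (see \cite[Remark 5.8]{Rm} for \(\ell_1\)), and they abound in the renormings of \(c_0\) built in \cite{Re} and \cite{Ma}. On the other hand, F. J. Garc\'{\i}a-Pacheco \cite{GP} found a non-reflexive space without a two-dimensional non-attaining subspace. This left the problem of determining the spaces in which such subspaces must exist. We know of no earlier general result, valid for an arbitrary norm, that goes beyond dimension one.

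The second problem is topological. Every Banach space can be renormed so that \(\NA(X)\) has interior points in the norm topology \cite{AR}. For non-reflexive \(X\), however, \(\NA(X)\) contains no non-empty relatively \(w^*\)-open subset of the dual sphere. This was proved for separable spaces in \cite{DGS}, and in general by M. Jim\'enez Sevilla and J. P. Moreno \cite{JM}. For the weak topology, \cite{JM} obtains the same conclusion when \(X\) is separable, and for non-separable \(X\) under additional point of continuity hypotheses. To our knowledge the general case has remained open.

We solve both problems by a version of James's theorem which measures the failure of weak compactness by a dimension. For a bounded set \(K \subset X\), let \(d(K) \in \{0,1,\dots,\infty\}\) be the dimension of the linear span of the image of \(\overline{K}^{w^*} \subset X^{**}\) in \(X^{**}/X\). Thus \(d(K)=0\) exactly when \(K\) is relatively weakly compact, and \(d(B_X) = \dim X^{**}/X\).

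\begin{Thm} \label{MTh}
Let \(K\) be a non-empty bounded symmetric subset of a real Banach space \(X\).
\begin{enumerate}
\item If \(n \in \mathbb{N}\) and \(d(K) \geq n\), then \(X^*\) has an \(n\)-dimensional subspace in which no non-zero functional attains its supremum on \(K\).
\item If \(d(K) = \infty\), then there is an injective compact operator \(T \colon \ell_\infty \to X^*\) such that \(Ta\) does not attain its supremum on \(K\) for any \(a \ne 0\).
\end{enumerate}
\end{Thm}

For \(n=1\) this is James's theorem for symmetric sets. For unit balls the bound on the dimension is exact.

\begin{Cor} \label{Lin}
Let \(X\) be a real Banach space and \(n \in \mathbb{N}\).
\begin{enumerate}
\item There is an \(n\)-dimensional non-attaining subspace for every equivalent norm on \(X\) if and only if \(\dim X^{**}/X \geq n\).
\item \(X^* \setminus \NA(X)\) is lineable for every equivalent norm if and only if \(X\) is not quasi-reflexive. In that case there is always a non-attaining subspace of dimension continuum.
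\end{enumerate}
\end{Cor}

The same construction answers the topological question.

\begin{Thm} \label{WTh}
If \(X\) is a non-reflexive real Banach space, then \(S_{X^*} \setminus \NA(X)\) is weakly dense in \(S_{X^*}\).
\end{Thm}

The subspace in Theorem \ref{MTh}(2) is not closed, and in general no closed one exists. For spaces with separable dual we determine when one must exist.

\begin{Thm} \label{STh}
Let \(X\) be a real Banach space.
\begin{enumerate}
\item If \(X\) has a quotient isomorphic to \(c_0\), then \(X^*\) has a \(w^*\)-closed non-attaining subspace isomorphic to \(\ell_1\).
\item If \(X^*\) is separable and does not contain \(\ell_1\), then \(X\) has an equivalent norm for which \(\NA(X) \cap Z\) is residual in every closed infinite-dimensional subspace \(Z\) of \(X^*\).
\end{enumerate}
In particular, when \(X^*\) is separable, \(X^* \setminus \NA(X)\) is spaceable for every equivalent norm if and only if \(X^*\) contains \(\ell_1\).
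\end{Thm}

The idea behind the proofs is taken from I. Gasparis \cite[Lemma 3.2 and Corollary 3.3]{G}. Given an \(\ell_1^+\)-sequence which is point-wise null on a set, he forms a positive series whose partial sums grow in norm at a prescribed rate. No single point of the set can keep up with that growth, so the sum does not attain its norm there. His coefficients come from the intermediate value theorem and depend on the sequence, so they cannot serve a whole subspace of sequences. We fix the coefficients instead, and thin out a sequence of operators until the growth occurs in every direction (Lemma \ref{Grow}). The use of convex combinations and of increasing difference quotients goes back to James \cite{J2} and Simons \cite{S}. The device for non-separable spaces, Lemma \ref{Pry}, is Pryce's \cite{P}.

Section \ref{S1} contains the finite-dimensional construction and the proof of Theorem \ref{WTh}. In Section \ref{S2} we show that a new direction can be added at each step without stopping the growth in the old ones, and complete the proof of Theorem \ref{MTh}. Theorem \ref{STh} is proved in Section \ref{S3}.

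\section{Preliminaries}
All spaces are real, and unexplained terminology follows \cite{LT}. The closed unit ball and the unit sphere of \(X\) are \(B_X\) and \(S_X\). A set \(K\) is {\em symmetric} if \(K=-K\). The space \(X\) is {\em quasi-reflexive} if \(\dim X^{**}/X < \infty\).

We shall use three known results.
\begin{itemize}
\item Duals and closed subspaces of quasi-reflexive spaces are quasi-reflexive \cite{CY}.
\item If \(\inf_k \|b_k\|>0\) and the sums \(\sum_{k \leq q} \pm b_k\) are bounded uniformly over all \(q\) and all signs, then the ambient Banach space contains \(c_0\) \cite[Proposition 2.e.4]{LT}.
\item Every Banach space with separable dual is a quotient of a space with a shrinking basis \cite{DFJP}.
\end{itemize}

For \(d \in \mathbb{N}\), let \(E_d\) be \(\mathbb{R}^d\), and let \(E_\infty\) be the space of finitely supported sequences. These spaces carry the \(\ell_1\)-norm, denoted by \(|\cdot|\), and have the unit vector basis \((e_j)\).

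Let \((U_n)\) be a bounded sequence of operators from \(E_d\) into \(X^*\). We write
\[C_k(U) = \conv\{U_n : \, n \geq k\}.\]
A sequence \((V_n)\) is a {\em refinement} of \((U_n)\) if \(V_n \in C_n(U)\) for all \(n\). Subsequences are refinements, and a refinement of a refinement is a refinement. {\em Cluster points} of \((U_n)\) are taken in the topology of point-wise \(w^*\)-convergence. They exist by compactness, and they are linear operators with the same bound as the \(U_n\).

In Sections \ref{S1} and \ref{S2}, \(K\) is a non-empty symmetric subset of \(B_X\), which is no restriction after scaling. We put
\[p(f) = \sup_{x \in K} f(x), \qquad f \in X^*.\]
This is a seminorm with \(p(f) \leq \|f\|\).

\section{The finite-dimensional case} \label{S1}
We begin with the form of the growth argument of \cite{G} that we need.

\begin{Lem} \label{Crit}
Let \(f \in X^*\), let \((h_n)\) be a bounded sequence in \(X^*\), and let \(\lambda_n>0\) satisfy \(\sum_{i>n} \lambda_i = o(\lambda_n)\). Put \(u_n = f + \sum_{i \leq n} \lambda_i h_i\) and \(u = \lim_n u_n\). Suppose that \(\liminf_n h_n(x) \leq 0\) for every \(x \in K\), and that for some \(c>0\)
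\[p(u_n) - p(u_{n-1}) \geq c \lambda_n \quad \text{for all large } n.\]
Then \(u\) does not attain its supremum on \(K\).
\end{Lem}
\begin{proof}
Let \(r_n = \|u-u_n\|\), so that \(r_n = o(\lambda_n)\). For \(x \in K\) and large \(n\),
\[u(x) \leq p(u_{n-1}) + \lambda_n h_n(x) + r_n \leq p(u) - c\lambda_n + \lambda_n h_n(x) + 2r_n.\]
There are arbitrarily large \(n\) with \(h_n(x) < c/2\). For these the right-hand side is eventually less than \(p(u)\).
\end{proof}

The next lemma is a vector form of a construction of James (cf. \cite[Lemma 3.4]{G}).

\begin{Lem} \label{Start}
Let \(1 \leq d \leq d(K)\). There are operators \(U_n \colon E_d \to X^*\) with \(\|U_n\| \leq 1/2\) such that, for every cluster point \(G\) of \((U_n)\) and every \(w \ne 0\),
\[\lim_k \, \inf_{U \in C_k(U)} p(Uw-Gw) > 0.\]
\end{Lem}
\begin{proof}
The indices \(i,j\) below range over the positive integers not exceeding \(d\). Choose \(z_i \in \overline{K}^{w^*}\) linearly independent modulo \(X\). By the Hahn--Banach theorem there are \(\gamma_j \in X^{***}\) of norm \(1/2\) which vanish on \(X\) and on \(z_1,\dots,z_{j-1}\), and satisfy \(\gamma_j(z_j) \ne 0\). Write \(\Gamma w = \sum_j w_j \gamma_j\).

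We choose inductively operators \(U_n\) and points \(x_{n,i} \in K\), \(i \leq n\). At stage \(n\), Goldstine's theorem provides, for each \(j\), a functional \(U_n e_j\) of norm at most \(1/2\) with
\[|U_n e_j (x_{m,i})| < \frac1n \quad (i \leq m < n), \qquad |z_i(U_n e_j) - \gamma_j(z_i)| < \frac1n \quad (i \leq n).\]
We then take \(x_{n,i} \in K\) such that \(|U_m e_j(x_{n,i}) - z_i(U_m e_j)| < 1/n\) for all \(m,j \leq n\).

If \(G\) is a cluster point of \((U_n)\), then \(Gw(x_{m,i})=0\) for all \(w\), \(m\) and \(i\). Let \(w \ne 0\) and let \(i\) be the first index with \(w_i \ne 0\). Then \(\Gamma w(z_i) = w_i \gamma_i(z_i) \ne 0\). For \(k \geq i\) and \(U \in C_k(U)\) we obtain
\[p(Uw-Gw) \geq \lim_m |Uw(x_{m,i})| = |z_i(Uw)| \geq |\Gamma w(z_i)| - |w|/k,\]
which proves the lemma.
\end{proof}

\begin{Lem} \label{Pry}
Let \(Z\) be a separable subspace of \(X^*\) and let \(U_n \colon E_d \to X^*\) be contractions. There is a subsequence \((V_n)\) of \((U_n)\) with the following property: if \(G\) and \(G'\) are cluster points of two refinements of \((V_n)\), then
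\[p(f-Gw) = p(f-G'w), \qquad f \in Z, \ w \in E_d.\]
\end{Lem}
\begin{proof}
For a subsequence \((V_n)\) and a pair \((f,w)\), put
\[\alpha = \sup_{x \in K} \bigl(f(x) - \liminf_n V_n w(x)\bigr), \qquad \beta = \sup_{x \in K} \bigl(f(x) - \limsup_n V_n w(x)\bigr).\]
Every cluster point \(G\) of a refinement of \((V_n)\) satisfies \(\beta \leq p(f-Gw) \leq \alpha\). It therefore suffices to arrange that \(\alpha = \beta\) for all pairs.

Passing to a subsequence can only decrease \(\alpha\) and increase \(\beta\). Given \(\epsilon>0\), take \(x \in K\) with \(f(x) - \liminf_n V_n w(x) > \alpha - \epsilon\), and pass to a subsequence along which \(V_n w(x)\) tends to this lower limit. For the new sequence \(\alpha - \beta < \epsilon\). A diagonal argument now gives \(\alpha=\beta\) on a countable dense set of pairs. Both quantities are Lipschitz functions of \((f,w)\), so equality holds everywhere.
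\end{proof}

\begin{Lem} \label{Conv}
Let \(Z\) be a separable subspace of \(X^*\) and let \(V_n \colon E_d \to X^*\) be contractions. There are a refinement \((D_n)\) of \((V_n)\) and a seminorm \(\tau\) on \(Z \times E_d\) such that
\begin{equation} \label{E1}
\lim_k \, \sup_{D \in C_k(D)} |p(f+Dw) - \tau(f,w)| = 0
\end{equation}
uniformly for \((f,w)\) in compact subsets of \(Z \times E_d\).
\end{Lem}
\begin{proof}
Fix a pair \((f,w)\). The numbers \(m_k = \inf_{V \in C_k(V)} p(f+Vw)\) increase to a finite limit \(m\). Choose \(D_k \in C_k(V)\) with \(p(f+D_k w) \leq m+1/k\). By convexity,
\[m_k \leq p(f+Dw) \leq m + 1/k, \qquad D \in C_k(D).\]
So \eqref{E1} holds for this pair, with \(\tau(f,w)=m\).

Run through a dense sequence of pairs, taking successive refinements \((D_n^{(j)})_n\), and put \(D_n = D_n^{(n)}\). Then \((D_n)\) refines \((V_n)\), and \(C_k(D) \subset C_k(D^{(j)})\) for \(k \geq j\). Hence \eqref{E1} holds on a dense set of pairs. The functions \((f,w) \mapsto p(f+Dw)\) are seminorms with a common Lipschitz constant. It follows that the limit \(\tau\) exists everywhere, is a seminorm, and is approached uniformly on compact sets.
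\end{proof}

\begin{Def} \label{Ad}
Let \(Y\) be a finite-dimensional subspace of \(X^*\). A sequence of contractions \(D_n \colon E_d \to X^*\) is \(Y\)-adapted if there are a separable subspace \(Z\) of \(X^*\), containing \(Y\) and the ranges of all \(D_n\), and a seminorm \(\tau\) on \(Z \times E_d\) with the following properties.
\begin{enumerate}
\item \(\tau(0,w)>0\) for every \(w \ne 0\).
\item \eqref{E1} holds uniformly on compact subsets of \(Z \times E_d\).
\item For every subsequence \((D_{k_n})\) there are contractions \(D_n' \colon E_d \to X^*\), having \(0\) as a cluster point, such that
\[p\Bigl(f + \sum_{i \leq n} D_i' w_i\Bigr) = p\Bigl(f + \sum_{i \leq n} D_{k_i} w_i\Bigr)\]
for all \(f \in Y\), \(n \in \mathbb{N}\) and \(w_1,\dots,w_n \in E_d\).
\end{enumerate}
\end{Def}

Conditions (1) and (2) imply that, for each \(w \ne 0\), a tail of \((D_n w)\) satisfies a lower \(\ell_1^+\)-estimate with respect to \(p\). Condition (3) is a substitute for point-wise convergence to zero. We record that
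\begin{equation} \label{E2}
\tau(f,0) = p(f), \qquad \tau(0,w) \leq |w|, \qquad \tau(f,w) \geq p(f) \ \text{ if } f \in Y.
\end{equation}
For the last inequality, apply (3) to the whole sequence. It gives \(\tau(f,w) = \lim_n p(f+D_n' w)\), and this limit is at least \(f(x)\) for every \(x \in K\).

\begin{Cor} \label{Ex}
If \(1 \leq d \leq d(K)\), then \(Y\)-adapted sequences on \(E_d\) exist for every finite-dimensional subspace \(Y\) of \(X^*\).
\end{Cor}
\begin{proof}
Take \((U_n)\) from Lemma \ref{Start}, and let \(Z_0\) be spanned by \(Y\) and the ranges of the \(U_n\). Let \((V_n)\) be the subsequence given by Lemma \ref{Pry} for \(Z_0\). Fix a cluster point \(G\) of \((V_n)\) and put \(Z = Z_0 + G(E_d)\). Lemma \ref{Conv}, applied to \((V_n-G)\), yields \(\tau\) and \(D_n = W_n - G\), where \((W_n)\) refines \((V_n)\). Thus (2) holds, and (1) follows from Lemma \ref{Start}.

Given \((k_n)\), let \(G'\) be a cluster point of \((W_{k_n})\) and set \(D_n' = W_{k_n} - G'\). The identity in (3) is the conclusion of Lemma \ref{Pry} for the functional \(f + \sum_i W_{k_i} w_i \in Z_0\) and the vector \(\sum_i w_i\).
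\end{proof}

Given an adapted sequence, we define
\[\sigma(f,w,\lambda) = \frac{\tau(f,\lambda w) - p(f)}{\lambda}, \qquad f \in Z, \ w \in E_d, \ \lambda>0.\]
This is the rate at which \(p\) grows when a remote term \(\lambda D_k w\) is added to \(f\). It is continuous and positively homogeneous in \((f,w)\), and \(1\)-Lipschitz in \(w\). The next lemma says that adding such a term leaves almost the same rate available for the following term, however small its coefficient.

\begin{Lem} \label{Grow}
Let \(f \in Z\), \(w \in E_d\), \(0 < \mu \leq \lambda \leq 1\), \(\epsilon>0\) and \(k \in \mathbb{N}\) satisfy
\begin{equation} \label{E3}
|p(f+tDw) - \tau(f,tw)| \leq \epsilon \mu, \qquad 0 \leq t \leq 2, \ D \in C_k(D).
\end{equation}
Put \(f' = f + \lambda D_k w\). Then
\[\frac{p(f')-p(f)}{\lambda} \geq \sigma(f,w,\lambda) - \epsilon \quad \text{and} \quad \sigma(f',w,\mu) \geq \sigma(f,w,\lambda) - 2\epsilon.\]
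\end{Lem}
\begin{proof}
By \eqref{E3}, \(|p(f') - \tau(f,\lambda w)| \leq \epsilon\mu\), and the first inequality follows. For \(l \geq k\) we have \(f' + \mu D_l w = f + (\lambda+\mu)Dw\) with \(D \in C_k(D)\). Applying \eqref{E3} and letting \(l \to \infty\), we get \(\tau(f',\mu w) \geq \tau(f,(\lambda+\mu)w) - \epsilon\mu\). Therefore
\[\tau(f',\mu w) - p(f') \geq \tau(f,(\lambda+\mu)w) - \tau(f,\lambda w) - 2\epsilon\mu.\]
The function \(t \mapsto \tau(f,tw)\) is convex and equals \(p(f)\) at \(0\). Hence its increment over \([\lambda,\lambda+\mu]\) is at least \(\mu\,\sigma(f,w,\lambda)\).
\end{proof}

\begin{Cor} \label{Fin}
Let \(d\) be finite, let \((D_n)\) be a \(Y\)-adapted sequence on \(E_d\), and let \(R, \delta>0\). There is a linear map \(S \colon E_d \to X^*\) such that, whenever \(f \in Y\), \(\|f\| \leq R\) and \(|w| \leq R\), the following hold.
\begin{enumerate}
\item \(|p(f+Sw) - \tau(f,w)| \leq \delta\).
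\item If \(\tau(f,w) \geq p(f)+\delta\), then \(f+Sw\) does not attain its supremum on \(K\).
\end{enumerate}
\end{Cor}
\begin{proof}
Choose \(0<\eta \leq 1\) with \(\eta R \leq \delta/2\). Put \(\lambda_1=1\), \(\lambda_n = \eta/n!\) for \(n \geq 2\), and \(\epsilon_n = 2^{-n-3}\delta\). We choose \(k_1<k_2<\cdots\) inductively, writing
\[u_n = f + \sum_{i \leq n} \lambda_i D_{k_i} w.\]
As \(f\) and \(w\) vary subject to the stated bounds, the pairs \((u_{n-1},w)\) form a compact set. We can therefore take \(k_n\) so large that \eqref{E3} holds for all these pairs, with \(k=k_n\), \(\mu = \lambda_{n+1}\) and \(\epsilon = \epsilon_n\). Let \((D_n')\) be given by Definition \ref{Ad}(3), and set \(S = \sum_n \lambda_n D_n'\).

The number \(p(f+D_1'w) = p(u_1)\) is within \(\epsilon_1\) of \(\tau(f,w)\), and \(\|Sw - D_1'w\| \leq \delta/2\). This proves (1).

Under the hypothesis of (2) we have \(\sigma(u_0,w,\lambda_1) \geq \delta\). Lemma \ref{Grow} gives, by induction,
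\[\sigma(u_{n-1},w,\lambda_n) \geq \delta - 2\sum_i \epsilon_i = \tfrac34 \delta,\]
and hence \(p(u_n) - p(u_{n-1}) \geq \lambda_n \delta/2\) for all \(n\). The numbers \(p(u_n)\) do not change when each \(D_{k_i}\) is replaced by \(D_i'\). So Lemma \ref{Crit} applies with \(h_n = D_n' w\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTh}(1)]
Take a \(\{0\}\)-adapted sequence on \(E_n\). Apply Corollary \ref{Fin} with \(R=1\) and \(\delta = \min_{|w|=1} \tau(0,w)>0\). For \(|w|=1\), the functional \(Sw\) does not attain its supremum on \(K\), and in particular it is not zero. The range of \(S\) is the required subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WTh}]
Let \(K=B_X\), so that \(p\) is the dual norm. Suppose the theorem fails. Since \(\NA(X)\) is a cone, there are then \(f_0 \in S_{X^*}\), a bounded linear map \(\Phi \colon X^* \to E_m\) with \(m\) finite, and \(0<\epsilon<1\) such that
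\[\mathcal{N} = \bigl\{f \in X^* : \, \bigl|\|f\|-1\bigr| < \epsilon, \ |\Phi(f-f_0)| < \epsilon \bigr\} \subset \NA(X).\]

We first show that \(X\) is not quasi-reflexive. Put \(\delta_j = 2^{-j-3}\epsilon\), and construct functionals \(h_1,h_2,\dots\) as follows. Let \(Y_j\) be the span of \(f_0,h_1,\dots,h_{j-1}\). Since \(X\) is not reflexive, there is a \(Y_j\)-adapted sequence on \(E_1\), with seminorm \(\tau_j\). Choose \(w_j\) with \(\tau_j(0,w_j)=1\). Apply Corollary \ref{Fin} with \(R = \max\{2,|w_j|\}\) and \(\delta=\delta_j\), and set \(h_j = Sw_j\). Then \(\bigl|\|h_j\|-1\bigr| \leq \delta_j\). Moreover, for \(f \in Y_j\) with \(\|f\| \leq 2\) and for \(|t| \leq 1\), the corollary and \eqref{E2} give
\begin{align}
\|f+th_j\| &\geq \|f\| - \delta_j, \label{E4}\\
\|f+th_j\| &\leq \|f\| + 2\delta_j \quad \text{if } f+th_j \in \NA(X). \label{E5}
\end{align}
In particular, \(\|h_j\| \leq 2\) and \(\|h_i-h_j\| \geq 1/2\) for \(i \ne j\).

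Choose \(j_1<j_2<\cdots\) so that the functionals \(b_k = h_{j_{2k-1}} - h_{j_{2k}}\) satisfy \(\sum_k |\Phi b_k| \leq 1\). Fix \(\eta>0\) with \(4\eta<\epsilon\) and \(\eta(1+2\|\Phi\|)<\epsilon\). Given signs \(\theta_k\), let \(g_0=f_0,g_1,g_2,\dots\) be the partial sums of
\[f_0 + \eta\theta_1 h_{j_1} - \eta\theta_1 h_{j_2} + \eta\theta_2 h_{j_3} - \eta\theta_2 h_{j_4} + \cdots.\]
We have \(|\Phi(g_q-f_0)| < \epsilon\) for every \(q\). We claim that
\[\bigl|\|g_q\|-1\bigr| \leq 2\sum_{i \leq q} \delta_{j_i} \leq \epsilon/4.\]
Indeed, if this holds for \(q\), then \(g_{q+1} \in \mathcal{N}\) because \(\|g_{q+1}-g_q\| \leq 2\eta\). So \eqref{E4} and \eqref{E5} give the claim for \(q+1\). It follows that \(\|\sum_{k \leq q} \theta_k b_k\| \leq 3/\eta\) for all \(q\) and all signs. Hence \(X^*\) contains \(c_0\), and \(X\) is not quasi-reflexive.

We may now take a \(Y\)-adapted sequence on \(E_{m+1}\), where \(Y\) is the span of \(f_0\). Let \(c = \min_{|w|=1} \tau(0,w)\). Choose \(0<\delta<\epsilon\) with \(\delta\|\Phi\|<\epsilon\), and let \(S\) be given by Corollary \ref{Fin} for this \(\delta\) and \(R = \max\{1,3/c\}\). By a dimension count there is \(w\) with \(|w|=R\) and \(\Phi Sw=0\). Put \(f=(1-\delta)f_0\). Since \(\tau(f,0)=1-\delta\) and \(\tau(f,w) \geq cR-1 \geq 2\), some \(t \in (0,1)\) satisfies
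\[\tau(f,tw) = 1 = \|f\|+\delta.\]
By Corollary \ref{Fin}, the functional \(f+tSw\) belongs to \(\mathcal{N}\) and does not attain its norm. This is a contradiction.
\end{proof}

\section{Proof of the main result} \label{S2}
Throughout this section \(d(K)=\infty\), and \((D_n)\) is a fixed \(\{0\}\)-adapted sequence on \(E_\infty\), with associated \(Z\), \(\tau\) and \(\sigma\). The proof of Corollary \ref{Fin} used the compactness of the sphere of \(E_d\), which is no longer available. We shall instead introduce the directions one at a time. The following lemma shows that a new direction can be chosen which does not cancel the growth of the earlier ones, whatever its coefficient.

\begin{Lem} \label{New}
Let \(A \colon \mathbb{R}^n \to Z\) and \(B \colon \mathbb{R}^n \to E_\infty\) be linear maps and let \(\mu>0\). Suppose that \(\sigma(Aa,Ba,\mu)>0\) for every \(a \ne 0\). Then there is a non-zero \(v \in E_\infty\) such that
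\[\sigma(Aa,Ba+tv,\mu)>0, \qquad (a,t) \in (\mathbb{R}^n \times \mathbb{R}) \setminus \{0\}.\]
\end{Lem}
\begin{proof}
Let \(a\) belong to the unit sphere of \(\mathbb{R}^n\). By the Hahn--Banach theorem there is a linear functional \(L \leq \tau\) on \(Z \times E_\infty\) with
\[L(Aa,\mu Ba) = \tau(Aa,\mu Ba) > p(Aa).\]
The inequality \(L(Aa',\mu Ba') > p(Aa')\) persists for \(a'\) near \(a\). By compactness and homogeneity there are therefore finitely many linear functionals \(L_1,\dots,L_q \leq \tau\) such that
\[\max_i L_i(Aa,\mu Ba) > p(Aa), \qquad a \ne 0.\]
Since \(E_\infty\) is infinite-dimensional, we can choose \(v \ne 0\) with \(L_i(0,v)=0\) for all \(i\). If \(a \ne 0\), then for every \(t\)
\[\tau(Aa,\mu(Ba+tv)) \geq \max_i L_i(Aa,\mu Ba) > p(Aa).\]
If \(a=0\) and \(t \ne 0\), the conclusion follows from Definition \ref{Ad}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTh}(2)]
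Put \(\lambda_n = 1/n!\). For \(a \in \ell_\infty\), write \(\|a\|_n = \max_{j \leq n} |a_j|\). We shall construct vectors \(v_n \in E_\infty\), integers \(k_1<k_2<\cdots\) and numbers \(1 \geq \delta_1 \geq \delta_2 \geq \cdots >0\). In terms of these we set
\[w_n(a) = \sum_{j \leq n} a_j v_j, \qquad u_n(a) = \sum_{i \leq n} \lambda_i D_{k_i} w_i(a),\]
and
\[\sigma_n(a) = \sigma(u_{n-1}(a),w_n(a),\lambda_n).\]
All three depend only on \(a_1,\dots,a_n\), and \(\sigma_n\) does not involve \(k_n\). We require, for every \(n\), that
\begin{enumerate}
\item[(i)] \(|v_1| \leq 1/2\) and \(|v_{n+1}| \leq 2^{-n-1}\delta_n\);
\item[(ii)] \(\sigma_n(a) \geq \delta_n \|a\|_n\) for all \(a\);
\item[(iii)] if \(\|a\|_n \leq 1\), then \eqref{E3} holds for the pair \((u_{n-1}(a),w_n(a))\), with \(k=k_n\), \(\mu=\lambda_{n+1}\) and \(\epsilon = 2^{-n-1}\delta_n\).
\end{enumerate}

Start with any \(v_1\) of norm \(1/2\) and with \(\delta_1 = \tau(0,v_1)\). Suppose that \(v_1,\dots,v_n\), \(k_1,\dots,k_{n-1}\) and \(\delta_1,\dots,\delta_n\) have been chosen. The pairs in (iii) form a compact set, so (iii) holds for a sufficiently large \(k_n\). By Lemma \ref{Grow},
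\begin{equation} \label{E6}
\sigma(u_n(a),w_n(a),\lambda_{n+1}) \geq \sigma_n(a) - 2^{-n}\delta_n, \qquad \|a\|_n \leq 1.
\end{equation}
By (ii), the right-hand side is positive when \(\|a\|_n=1\). Hence Lemma \ref{New} applies to \(A=u_n\), \(B=w_n\) and \(\mu=\lambda_{n+1}\). Let \(v_{n+1}\) be a non-zero multiple of the resulting vector, small enough to satisfy (i). Then \(\sigma_{n+1}\) is a continuous, positively homogeneous function on \(\mathbb{R}^{n+1}\) which is positive away from the origin. So (ii) holds at \(n+1\) for some \(0<\delta_{n+1} \leq \delta_n\). This completes the construction.

Let \((D_n')\) correspond to \((k_n)\) as in Definition \ref{Ad}(3), and define
\[Ta = \sum_n \lambda_n D_n' w_n(a), \qquad a \in \ell_\infty.\]
This is a norm-convergent series of finite rank operators, so \(T\) is compact.

Fix \(a\) with \(\|a\|_\infty=1\). From \eqref{E6} and (i) we get \(\sigma_{n+1}(a) \geq \sigma_n(a) - 2^{1-n}\delta_n\). Together with (ii) and the monotonicity of \((\delta_n)\), this yields
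\[\sigma_n(a) \geq \delta_m\bigl(\|a\|_m - 2^{2-m}\bigr), \qquad n \geq m.\]
The first inequality of Lemma \ref{Grow} now gives
\[\frac{p(u_n(a)) - p(u_{n-1}(a))}{\lambda_n} \geq \delta_m\bigl(\|a\|_m - 2^{3-m}\bigr), \qquad n \geq m.\]
For large \(m\) the right-hand side is positive. By Definition \ref{Ad}(3), the same estimate holds for the partial sums of the series defining \(Ta\).

Put \(h_n = D_n' w_n(a)\). For \(n \geq m\) we have \(\|h_n - D_n' w_m(a)\| \leq 2^{-m}\). Since \(0\) is a cluster point of \((D_n')\), it follows that \(\liminf_n h_n(x) \leq 2^{-m}\) for every \(x \in K\) and every \(m\). By Lemma \ref{Crit}, \(Ta\) does not attain its supremum on \(K\). In particular \(Ta \ne 0\), so \(T\) is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lin}]
The number \(\dim X^{**}/X\) does not depend on the norm, and \(\ell_\infty\) has dimension continuum. So both sufficiency statements follow from Theorem \ref{MTh} with \(K=B_X\).

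For necessity we use the classical fact that quasi-reflexive spaces are isomorphic to duals \cite{CY}. Suppose that \(\dim X^{**}/X = k<\infty\). Write \(X^{**} = X \oplus H\), and let \(W \subset X^*\) be the common kernel of the members of \(H\). Then \(W\) has codimension \(k\) and \(W^* = X^{**}/H\), so the natural map \(X \to W^*\) is an isomorphism. Give \(X\) the norm of \(W^*\). By \(w^*\)-compactness of the new ball, \(W \subset \NA(X)\). Every subspace of \(X^*\) of dimension greater than \(k\) meets \(W \setminus \{0\}\).
\end{proof}

\begin{remark}
A proper closed subspace \(Y\) of \(X\) is {\em antiproximinal} if no point outside \(Y\) has a nearest point in \(Y\). By the Hahn--Banach theorem, this happens exactly when \(Y^\perp\) is non-attaining. Thus a Banach space has an antiproximinal subspace of codimension \(n\) whenever \(\dim X^{**}/X \geq n\). It also follows from Theorem \ref{MTh} that if \(\NA(X)\) contains a linear subspace of finite codimension \(k\) in \(X^*\), then \(\dim X^{**}/X \leq k\).
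\end{remark}

\section{Closed subspaces} \label{S3}
For the first part of Theorem \ref{STh} the growth argument must allow coefficients of both signs. Let \((g_n)\) be a \(w^*\)-null sequence in \(X^*\) such that, for some \(c>0\),
\begin{equation} \label{E7}
c\sum_n |a_n| \leq \Bigl\|\sum_n a_n g_n\Bigr\| \leq \sum_n |a_n|, \qquad (a_n) \in \ell_1.
\end{equation}
Let \(\Sigma(g_n)\) be the set of finite sums \(\sum_n a_n g_n\) with \(\sum_n |a_n|=1\). By a {\em block sequence} of \((g_n)\) we mean a sequence of members of \(\Sigma(g_n)\) with successive supports. A block sequence \((h_n)\) is again \(w^*\)-null, satisfies \eqref{E7}, and has \(\Sigma(h_n) \subset \Sigma(g_n)\). The next lemma is a variant of the blocking argument in James's distortion theorem \cite[Proposition 2.e.3]{LT}.

\begin{Lem} \label{Block}
Let \(Q\) be a compact subset of \(X^* \times [0,1]\) and let \(\epsilon>0\). There is a block sequence \((h_n)\) of \((g_n)\) such that
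\[\bigl|\|f+tg\| - \|f+tg'\|\bigr| \leq \epsilon, \qquad (f,t) \in Q, \quad g,g' \in \Sigma(h_n).\]
\end{Lem}
\begin{proof}
By taking a finite net in \(Q\) and blocking repeatedly, we may assume that \(Q\) is a single point \((f,t)\). Put \(\phi(g) = \|f+tg\|\), \(\psi(g) = (\phi(g)+\phi(-g))/2\) and \(\eta = \epsilon/6\). Let \(m\) be the limit, as \(k \to \infty\), of the infimum of \(\psi\) on \(\Sigma((g_n)_{n \geq k})\). Discarding finitely many terms, we may assume that \(\psi \geq m-\eta\) on \(\Sigma(g_n)\).

Choose a block sequence \((b_n)\) with \(\psi(b_n) \leq m+\eta\). After passing to a subsequence, the numbers \(\phi(b_n)\) differ from each other by at most \(\eta\). Let \(h_n = (b_{2n}-b_{2n+1})/2\). Convexity gives \(\phi(\pm h_n) \leq m+2\eta\), and hence \(\phi \leq m+2\eta\) on \(\Sigma(h_n)\). On the same set, \(\phi(g) = 2\psi(g) - \phi(-g) \geq m-4\eta\).
\end{proof}

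\begin{proof}[Proof of Theorem \ref{STh}(1)]
The adjoint of a suitably scaled surjection onto \(c_0\) provides a \(w^*\)-null sequence \((g_n)\) satisfying \eqref{E7}. Put \(\epsilon_n = 4^{-n-1}c\). Apply Lemma \ref{Block} repeatedly, each time setting aside the first term of the new sequence and blocking the remaining terms. This produces a block sequence \((h_n)\) such that
\begin{equation} \label{E8}
\bigl|\|f+tg\| - \|f+tg'\|\bigr| \leq \epsilon_n
\end{equation}
whenever \(f = \sum_{i<n} a_i h_i\) with \(\sum_{i<n} |a_i| \leq 1\), \(0 \leq t \leq 1\), and \(g,g'\) lie in the closure of \(\Sigma((h_i)_{i \geq n})\).

Let \(u = \sum_i a_i h_i\), where the tails \(t_n = \sum_{i \geq n} |a_i|\) satisfy
\begin{equation} \label{E9}
t_1=1, \qquad t_n \geq 2^{1-n} \quad (n \in \mathbb{N}).
\end{equation}
We show that \(u \notin \NA(X)\). Put
\[u_n = \sum_{i<n} a_i h_i, \qquad s_n = \frac{\|u\|-\|u_n\|}{t_n},\]
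so that \(s_1 \geq c\). Write \(a_n = \theta|a_n|\) with \(\theta = \pm 1\), and consider the convex function \(\phi(t) = \|u_n + t\theta h_n\|\). It satisfies \(\phi(0) = \|u_n\|\) and \(\phi(|a_n|) = \|u_{n+1}\|\), while \(\bigl|\phi(t_n) - \|u\|\bigr| \leq \epsilon_n\) by \eqref{E8}. Its average slope on \([|a_n|,t_n]\) is at least its average slope on \([0,t_n]\). Therefore
\[s_{n+1} \geq s_n - \frac{2\epsilon_n}{t_{n+1}} \geq s_n - 2^{-n-1}c,\]
and so \(s_n \geq c/2\) for all \(n\). Given \(x \in B_X\), choose \(n\) with \(\sup_{i \geq n} |h_i(x)| < c/2\). Then \(u(x) < \|u_n\| + ct_n/2 \leq \|u\|\), as required.

Now partition \(\mathbb{N}\) into infinite sets \(\{n_{j,1}<n_{j,2}<\cdots\}\), \(j \in \mathbb{N}\), and define
\[f_j = \sum_k 2^{-k} h_{n_{j,k}}.\]
Since \(n_{j,k} \geq k\), every sum \(\sum_j b_j f_j\) with \(\sum_j |b_j|=1\) satisfies \eqref{E9}. The sequence \((f_j)\) is \(w^*\)-null and satisfies \eqref{E7}. Hence \(x \mapsto (f_j(x))_j\) is an operator from \(X\) into \(c_0\) whose adjoint is an isomorphic embedding of \(\ell_1\). The range of this adjoint is \(w^*\)-closed, by the closed range theorem, and it is non-attaining.
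\end{proof}

For the second part we build a norm in which a norming vector gains by ending its current block and beginning a new one.

\begin{Lem} \label{Ren}
Let \(V\) be a Banach space with a shrinking basis. There is an equivalent norm on \(V\) such that \(\NA(V) \cap Z\) is residual in every closed infinite-dimensional subspace \(Z\) of \(V^*\) which does not contain \(\ell_1\).
\end{Lem}
\begin{proof}
We may assume that the basis is bimonotone. Let \(P_q \colon V^* \to V^*\) be the adjoints of the basis projections, with \(P_0=0\) and \(P_\infty\) the identity. Let \(M\) be the set of sequences \(0=m_0 \leq m_1 \leq m_2 \leq \cdots\) in \(\{0,1,\dots,\infty\}\). It is compact in the product topology. For \(m \in M\) and \(f \in V^*\), put
\[\nu_m(f) = \sum_{i \geq 1} 2^{-i} \|(P_{m_i}-P_{m_{i-1}})f\|.\]
Since the basis is shrinking, \(\nu_m(f)\) is continuous in \(m\). So we can define \(\nu(f) = \max_{m \in M} \nu_m(f)\). This is a \(w^*\)-lower semicontinuous norm with \(\|f\|/2 \leq \nu(f) \leq \|f\|\). It is therefore dual to an equivalent norm on \(V\), which is the norm we want.

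For \(k \in \mathbb{N}\), let \(F_k\) be the set of those \(f\) for which \(\nu(f) = \nu_m(f)\) for some \(m\) with \(m_k=\infty\). This set is closed. Suppose that \(f\) belongs to no \(F_k\). Then \(\nu(f)=\nu_m(f)\) for a sequence \(m\) with finite entries. Choose \(v_i\) supported on \((m_{i-1},m_i]\) with \(\|v_i\| \leq 1\) and \(f(v_i) = \|(P_{m_i}-P_{m_{i-1}})f\|\). The vector \(v = \sum_i 2^{-i}v_i\) satisfies \(g(v) \leq \nu(g)\) for every \(g \in V^*\), and \(f(v)=\nu(f)\). So \(f\) attains its new norm.

It remains to show that each \(F_k \cap Z\) has empty interior in \(Z\). Suppose that \(F_k\) contains the closed \(\|\cdot\|\)-ball of \(Z\) with centre \(f_0\) and radius \(r>0\). Choose \(g_n \in Z\) with \(\|g_n\|=1\) and \(P_n g_n=0\), and put \(\kappa = 2^{-k-1}\). We claim that
\begin{equation} \label{E10}
\liminf_n \nu(f+tg_n) \geq \nu(f) + \kappa|t|, \qquad f \in F_k, \ t \in \mathbb{R}.
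\end{equation}
Indeed, let \(\nu(f)=\nu_m(f)\) with \(m_k=\infty\). For \(q \in \mathbb{N}\), define \(m^q \in M\) by \(m_i^q = \min\{m_i,q\}\) for \(i \leq k\) and \(m_i^q=\infty\) for \(i>k\). If \(n \geq q\), then
\[\nu(f+tg_n) \geq \sum_{i \leq k} 2^{-i}\|(P_{m_i^q}-P_{m_{i-1}^q})f\| + \kappa\bigl(|t| - \|f-P_q f\|\bigr).\]
As \(q \to \infty\), the right-hand side tends to \(\nu(f)+\kappa|t|\), which proves the claim.

The functions in \eqref{E10} have a common Lipschitz constant, so the estimate is uniform on compact sets of pairs \((f,t)\). After passing to a subsequence of \((g_n)\) we therefore have
\[\nu\Bigl(f_0+\sum_{i \leq n} a_i g_i\Bigr) \geq \nu\Bigl(f_0+\sum_{i<n} a_i g_i\Bigr) + \kappa|a_n| - 2^{-n-1}\kappa r\]
whenever \(\sum_{i \leq n} |a_i| \leq r\). Adding these inequalities, we find that \(\|\sum_i a_i g_i\| \geq \kappa r/2\) for all finite sums with \(\sum_i |a_i|=r\). Thus \(Z\) contains \(\ell_1\), contrary to the hypothesis.
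\end{proof}

\begin{proof}[End of the proof of Theorem \ref{STh}]
Suppose that \(X^*\) is separable and does not contain \(\ell_1\). Let \(Q \colon V \to X\) be a surjective operator, where \(V\) has a shrinking basis. Renorm \(V\) by Lemma \ref{Ren} and give \(X\) the quotient norm. Then \(Q^*\) is an isometry, and if \(Q^*f\) attains its norm at \(v\), then \(f\) attains its norm at \(Qv\). Part (2) follows by applying the lemma to the subspaces \(Q^*Z\).

Finally, suppose that \(X^*\) is separable and contains \(\ell_1\). As \(X\) is separable, an \(\ell_1\)-sequence in \(X^*\) has a \(w^*\)-convergent subsequence. Taking differences of disjoint pairs of its terms gives a \(w^*\)-null \(\ell_1\)-sequence, and hence a surjection of \(X\) onto \(c_0\). So part (1) applies to every equivalent norm. Together with part (2), this proves the last assertion of the theorem.
\end{proof}

\begin{remark}
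Let \(X\) be the \(\ell_2\)-sum of countably many copies of James's space. It is not quasi-reflexive, and \(X^{**}\) is separable, so \(X^*\) is separable and does not contain \(\ell_1\). For the norm given by Theorem \ref{STh}(2), the set \(X^* \setminus \NA(X)\) is lineable but not spaceable. Thus the subspace in Theorem \ref{MTh}(2) cannot in general be taken closed. We have not decided spaceability for arbitrary norms on non-quasi-reflexive spaces, such as \(\ell_\infty\), which have a non-separable dual and no quotient isomorphic to \(c_0\).
\end{remark}

\end{document}
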